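# A sharp central limit theorem for almost local additive tree functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for additive functionals of conditioned Galton–Watson trees when the toll function is square integrable and its error of local approximation satisfies a Dini condition. The hypotheses involve only the unconditioned tree, and both the rate and the moment assumption are optimal. A companion theorem contains the theorem of Ralaivaosaona, Šileikis and Wagner and replaces its polynomial rate by a logarithmic one. For offspring laws in a stable domain of attraction of index below 2, we show that every bounded toll satisfies a central limit theorem. Applications include subtree counts under the optimal moment condition and the graph energy of a random tree.

## 1. Introduction

Trees are finite, rooted and ordered. For a tree $T$ we use the following notation:

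- $\deg T$ is the root degree and $|v|$ is the depth of a vertex $v$;
- $T_v$ is the fringe subtree at $v$;
- $Z_k(T)$ is the number of vertices at depth $k$;
- $T^{(k)}$ is the restriction of $T$ to depths at most $k$.

A function of $T^{(k)}$ is called *$k$-local*. A *toll* $f$ defines the additive functional $F(T)=\sum_{v\in T}f(T_v)$.

Let $\mathcal T$ be a Galton–Watson tree whose offspring variable $\xi$ has mean 1. **Except in Theorem 4, we assume $0<\sigma^2=\operatorname{Var}\xi<\infty$.** Put $\pi_n=\mathbb P(|\mathcal T|=n)$. Tree sizes always range over the $n$ with $\pi_n>0$, and $\mathcal T_n$ is $\mathcal T$ conditioned on $|\mathcal T|=n$. Write $\|f\|=(\mathbb Ef(\mathcal T)^2)^{1/2}$ and
$$X_n(f)=\frac{F(\mathcal T_n)-n\,\mathbb Ef(\mathcal T)}{\sqrt n}.$$
A sequence $X_n$ has *property (G)* if, for some $\gamma\in[0,\infty)$,
$$X_n\xrightarrow{d}\mathcal N(0,\gamma^2),\qquad \mathbb EX_n\to0,\qquad \mathbb EX_n^2\to\gamma^2 .$$

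### Previous results

Janson [J16, Theorems 1.5 and 1.13] proved (G) for $X_n(f)$ in each of the following cases.

- **(J1)** $\mathbb Ef(\mathcal T_n)^2\to0$ and $\sum_n n^{-1}(\mathbb Ef(\mathcal T_n)^2)^{1/2}<\infty$.
- **(J2)** $f$ is bounded and local.

He also treated bounded functions of $(|T|,T^{(M)})$, for fixed $M$, such that $\mathbb Ef(\mathcal T_n)\to0$ and $\sum_n|\mathbb Ef(\mathcal T_n)|/n<\infty$.

Ralaivaosaona, Šileikis and Wagner [RSW, Theorem 1] extended (J2) to almost local tolls. Let $\hat{\mathcal T}$ be Kesten's size-biased tree. They assume that, for an integer $\alpha\ge0$, a sequence $p_M\to0$ and integers $M_n$,
$$
\begin{gathered}
f(T)=O((\deg T)^\alpha),\qquad \mathbb E\xi^{2\alpha+1}<\infty,\\
\mathbb E\big|f(\hat{\mathcal T}^{(M)})-\mathbb E\big(f(\hat{\mathcal T}^{(N)})\mid\hat{\mathcal T}^{(M)}\big)\big|\le p_M\quad(N\ge M),\\
\mathbb E|f(\mathcal T_n)-f(\mathcal T_n^{(M_n)})|\le p_{M_n}\quad(n\text{ large}).
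\end{gathered}\tag{1}
$$
They prove that $X_n(f)$ is asymptotically normal if, in addition,
$$a_n:=n^{-1/2}\big(n^{\max(\alpha,1)}p_{M_n}+M_n^2\big)\to0,\qquad \sum_n a_n/n<\infty.\tag{2}$$
Even for bounded tolls, (2) forces $p_{M_n}=o(M_n^{-2})$.

Rakotoniaina and Ralaivaosaona [RR] recently proved (G) for the number of copies of a fixed tree of maximum outdegree $\Delta$ as a general (not necessarily fringe) subtree. They assume $\mathbb E\xi^{2\Delta+1}<\infty$, and show that the variance can be superlinear if $\mathbb E\xi^{2\Delta}=\infty$.

In stable domains of attraction, asymptotic normality is known for degree counts [T] and for counts of fixed fringe trees [BHJ].

### New results

For $\|f\|<\infty$, define
$$f_k(\mathcal T)=\mathbb E\big(f(\mathcal T)\mid\mathcal T^{(k)}\big),\qquad e_k(f)=\|f-f_k\|.$$
Thus $e_k(f)$ is the $L^2$ distance from $f$ to the $k$-local functions.

**Theorem 1.** *Suppose that $\|f\|<\infty$ and that, for some positive nonincreasing sequence $(\delta_k)$,*
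$$e_k(f)\le\frac{\delta_k}{\sqrt k}\quad(k\ge1),\qquad\sum_{k\ge1}\frac{\delta_k}{k}<\infty.\tag{3}$$
*Then $X_n(f)\xrightarrow{d}\mathcal N(0,\gamma^2)$ for some $\gamma\in[0,\infty)$, and $\mathbb EX_n(f)\to0$. If $|f(T)|$ is bounded by a polynomial in $|T|$, then (G) holds.*

Every bounded toll satisfies $e_k(f)=O(k^{-1/2})$, because $f\mathbf 1\{Z_k=0\}$ is $k$-local and $\mathbb P(Z_k>0)=O(1/k)$. So it suffices to improve this trivial bound by a factor $(\log k)^{1+\varepsilon}$. The theorem also covers every square-integrable local toll.

**Theorem 2 (optimality).** *Fix any offspring law as above.*

*(a) Let $(\delta_k)$ be positive and nonincreasing with $\sum\delta_k/k=\infty$. There is a toll with $|f|\le1$ and $e_k(f)\le\delta_k/\sqrt k$ for all $k\geq 1$, such that $(F(\mathcal T_n)-c_n)/\sqrt n$ is not tight for any constants $c_n$.*

*(b) If $f(T)=\phi(\deg T)$, then $(F(\mathcal T_n)-c_n)/\sqrt n$ is tight for some constants $c_n$ if and only if $\|f\|<\infty$.*

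Condition (1) allows the local approximation to depend on the size of the tree. The next theorem allows this too, and it contains the theorem of [RSW].

**Theorem 3.** *Suppose that $\sup_n\mathbb Ef(\mathcal T_n)^2<\infty$. Suppose also that, for some $\lambda\in\mathbb R$ and integers $M_n\ge0$, the numbers*
$$b_n=|\mathbb Ef(\mathcal T_n)-\lambda|+\mathbb E\sqrt{\operatorname{Var}\big(f(\mathcal T_n)\mid\mathcal T_n^{(M_n)}\big)}+n^{-1/2}M_n^{3/2}$$
*satisfy $b_n\to0$ and $\sum b_n/n<\infty$. Then $X_n(f)$ has property (G).*

*In particular, under (1), the sequence $a_n$ in (2) may be replaced by $\sqrt{p_{M_n}}+n^{-1/2}M_n^2$.*

Condition (2) implies $\sqrt{p_{M_n}}=O(n^{-1/4})$, so it implies the new condition. The new condition also allows $M_n=\lceil n^{1/5}\rceil$ with $p_M=O((\log M)^{-2-\varepsilon})$, for every $\alpha$. Taking $M_n$ constant recovers (J1) and Janson's size-dependent result.

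With heavy-tailed offspring, no locality assumption is needed.

**Theorem 4.** *Let $\mathbb E\xi=1$, and let $\mathbb P(\xi>x)$ be regularly varying of index $-\kappa$, where $1<\kappa<2$. If $f(T)=O(|T|^\theta)$ with $0\le\theta<1/\kappa-1/2$, then $X_n(f)$ has property (G). In particular this holds for every bounded toll.*

As in [J16, RSW], the general theorems allow $\gamma=0$. Applications are in Section 7.

Our proofs use (J1) and (J2) as base cases. Lemma 6 adapts the projective method for stationary sequences [H, MW] to the generations of a tree. The proof of Theorem 3 combines Janson's recursive variance estimate with the splitting by depth used in [RSW].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. In this section and in Lemmas 6–8 they depend only on the law of $\xi$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put
$$S_m=\sum_{i\le m}(\xi_i-1),\qquad u_m=\mathbb P(S_m=0).$$
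See [J12, J16] for the standard facts below.

**Generations and sizes.** In $\mathcal T$ we have $\mathbb EZ_k=1$ and $\mathbb EZ_jZ_k=1+\sigma^2\min(j,k)$. By the Otter–Dwass formula, $z$ independent copies of $\mathcal T$ have total size $m$ with probability $(z/m)\mathbb P(S_m=-z)$. The local limit theorem gives
$$\sup_x\mathbb P(S_m=x)\le\frac C{\sqrt{m+1}},\qquad\pi_n\asymp n^{-3/2},\qquad z\,\mathbb P(S_m=-z)\le C\quad(z\ge0).\tag{4}$$
For the last bound, split the sum into halves. One half must have modulus at least $z/2$, which has probability at most $C\sqrt m/z$. The other half must then take a prescribed value.

By (4), $\mathbb E(|\mathcal T|\wedge n)\le C\sqrt n$. Therefore
$$\mathbb E\big(|\mathcal T|\wedge n\mid\mathcal T^{(K)}\big)\le\sqrt{n|\mathcal T^{(K)}|}+C\sqrt n\,Z_K .$$
For $K\ge1$ and $K$-local $g$, Cauchy–Schwarz now gives
$$\mathbb E\big[|g(\mathcal T)|\,(|\mathcal T|\wedge n)\big]\le C\sqrt{nK}\,\|g\|.\tag{5}$$

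We also use [J06, Theorem 1.13] and [ADJ, Theorem 1.1], which state respectively that
$$\mathbb EZ_k(\mathcal T_n)\le C(k+1),\qquad\mathbb P\big(\max_kZ_k(\mathcal T_n)\ge x\big)\le Ce^{-cx^2/n}.\tag{6}$$

**Depth-first coding.** The sequence $(\xi_i)$ lists, in depth-first order, the outdegrees in an infinite sequence of independent copies of $\mathcal T$. Let $\tau_i$ be the fringe subtree at vertex $i$. It is read from $\xi_i,\xi_{i+1},\dots$ and has the law of $\mathcal T$.

Now condition on $S_n=-1$ and read indices modulo $n$. By the cycle lemma, $\tau_1,\dots,\tau_n$ are then the fringe subtrees of a copy of $\mathcal T_n$. Hence
$$\mathbb E\sum_{v\in\mathcal T_n}g(\mathcal T_{n,v})=\sum_{m\le n}N_{n,m}\,\mathbb Eg(\mathcal T_m),\qquad N_{n,m}=\frac{\pi_m}{\pi_n}u_{n-m}.\tag{7}$$
The conditional law of $(\xi_1,\dots,\xi_\ell)$ has density
$$\frac{\mathbb P(S_{n-\ell}=-1-s)}{\mathbb P(S_n=-1)}\bigg|_{s=S_\ell}\tag{8}$$
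with respect to its unconditional law. This density is at most $C$ when $\ell\le3n/4$.

**Branching property.** Given the part of $\mathcal T_n$ outside a fringe subtree, that subtree is a conditioned Galton–Watson tree of the required size. Given $\mathcal T_n^{(k)}$ and the sizes of the fringe subtrees at depth $k$, these subtrees are independent conditioned Galton–Watson trees.

**Switching.** Let $t_+\ne t_-$ be trees of positive probability with the same multiset of outdegrees. Mark each $v\in\mathcal T_n$ whose fringe subtree is $t_\pm$, and give it the sign $\epsilon_v=\pm1$. The marked subtrees are disjoint. Contracting them to marked leaves gives the *skeleton*. Given the skeleton, the signs are independent and uniform.

**Lemma 5.** *Suppose that for each $\varepsilon>0$ there is a sequence $X_n^\varepsilon$ with property (G) and $\limsup_n\|X_n-X_n^\varepsilon\|_2\le\varepsilon$. Then $X_n$ has property (G).*

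*Proof.* The limiting standard deviations satisfy $|\gamma_\varepsilon-\gamma_{\varepsilon'}|\le\varepsilon+\varepsilon'$, so they converge as $\varepsilon\to0$. Compare the means, $L^2$ norms and characteristic functions of $X_n$ and $X_n^\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Proof of Theorem 1

Call a vertex of $\mathcal T_n$ *large* if its fringe subtree has more than $n/2$ vertices, and *small* otherwise. The large vertices form a path starting at the root. We estimate the two contributions separately, for sufficiently large $n$.

### Small vertices

Let $\mathcal O_j$ be the $\sigma$-field generated by $\xi_1,\dots,\xi_{j-1}$ and $(\xi_{j+|\tau_j|+s})_{s\ge0}$. By the strong Markov property, $\tau_j$ is independent of $\mathcal O_j$.

For $i<j$, this $\sigma$-field determines whether $i$ is an ancestor of $j$. If it is not, $\mathcal O_j$ determines $\tau_i$. If it is, $\mathcal O_j$ determines their distance $d$, and $\tau_i$ is obtained by grafting $\tau_j$ onto a known leaf at depth $d$ of a known tree.

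**Lemma 6.** *If $g$ is $K$-local, $\|g\|<\infty$ and $\mathbb Eg(\mathcal T)=0$, then*
$$\Big\|\sum_{i\le\ell}g(\tau_i)\Big\|_2\le\sqrt{\ell K}\,\|g\|.$$
*This does not require finite offspring variance.*

*Proof.* Write $g=\sum_{k=1}^KD_k$, where $D_k=g_k-g_{k-1}$. For $i<j$, the variable $D_k(\tau_i)$ is determined by $\mathcal O_j$ and $\tau_j^{(k-1)}$. Given these, $D_k(\tau_j)$ has mean zero. So for fixed $k$ the variables $D_k(\tau_i)$, $i\ge1$, are orthogonal. The norm in question is therefore at most $\sqrt\ell\sum_k\|D_k\|$. Finally, $\sum_k\|D_k\|^2=\|g\|^2$. ∎

**Lemma 7.** *For $g$ as in Lemma 6,*
$$\Big\|\sum_{v\text{ small}}g(\mathcal T_{n,v})\Big\|_2\le C\sqrt{nK}\,\|g\|.$$

*Proof.* In the cyclic coding, divide the indices into four arcs, each of length $\ell\le\lceil n/4\rceil$. The sum of $g(\tau_i)\mathbf 1\{|\tau_i|\le n/2\}$ over an arc depends on at most $3n/4$ consecutive coordinates. By (8), it suffices to bound this sum for the unconditioned sequence. By Lemma 6, it then suffices to prove $\mathbb EY^2\le CnK\|g\|^2$, where
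$$Y=\sum_{i\le\ell}|g(\tau_i)|\,\mathbf 1\{|\tau_i|>n/2\}.$$

If $i<j\le\ell$ and $|\tau_i|>n/2$, then $i$ is an ancestor of $j$. The vertices contributing to $Y$ therefore lie on one ancestral line. Pairs at distance less than $K$, including the diagonal, contribute at most $2K\sum_{i\le\ell}g(\tau_i)^2$ to $Y^2$. This has mean $2K\ell\|g\|^2$.

If $i$ is an ancestor of $j$ at distance at least $K$, then $g(\tau_i)$ is determined by $\mathcal O_j$. For each $i$ there are at most $|\tau_i|\wedge n$ such indices $j\le\ell$. By independence, these pairs contribute at most
$$2\ell\;\mathbb E\big[|g(\mathcal T)|(|\mathcal T|\wedge n)\big]\;\mathbb E\big[|g(\mathcal T)|;\,|\mathcal T|>n/2\big]$$
to $\mathbb EY^2$. By (5), the two expectations are at most $C\sqrt{nK}\|g\|$ and $C\sqrt{K/n}\|g\|$. ∎

### Large vertices

Let $K_n$ be the largest power of 2 not exceeding $\sqrt n/\log n$, and put
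$$\Omega_n=\Big\{\max_kZ_k(\mathcal T_n)\le\tfrac14\sqrt n\log n\Big\}.$$
By (6), $\mathbb P(\Omega_n^c)$ tends to zero faster than every power of $n$.

**Lemma 8.** *Let $\|g\|<\infty$ and $Y=\sum_{v\text{ large}}|g(\mathcal T_{n,v})|$.*

*(a) If $g$ is $K$-local with $1\le K\le K_n$, then $\|Y\mathbf 1_{\Omega_n}\|_2\le C\sqrt{nK}\,\|g\|$.*

*(b) For arbitrary $g$, we have $\|Y\|_2\le Cn^{3/4}\sqrt{\log n}\,\|g\|$.*

*Proof.* (a) Define
$$\tilde g(T)=|g(T)|\,\mathbf 1\{|T^{(K-1)}|\le n/4\},\qquad\Lambda(T)=\sum_{v\in T:\,|T_v|>n/2}\tilde g(T_v).$$
On $\Omega_n$, any $K$ levels contain at most $n/4$ vertices, so $Y=\Lambda(\mathcal T_n)$.

Let $n/2<m\le n$. When $s=|\mathcal T^{(K-1)}|\le n/4$ and $Z_K=z$, the Otter–Dwass formula and (4) give
$$\frac{\mathbb P(|\mathcal T|=m\mid\mathcal T^{(K)})}{\pi_m}=\frac{z\,\mathbb P(S_{m-s}=-z)}{(m-s)\pi_m}\le C\min(z,\sqrt n).$$
Since $\tilde g$ is $K$-local, it follows that
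$$\mathbb E\tilde g(\mathcal T_m)\le C\sqrt K\|g\|,\qquad\mathbb E\tilde g(\mathcal T_m)^2\le C\sqrt n\|g\|^2.\tag{9}$$
Also, $\sum_{n/2<m\le l}N_{l,m}\le C\sqrt n$ for $l\le n$. Thus (7) gives
$$\bar\Lambda:=\max_{l\le n}\mathbb E\Lambda(\mathcal T_l)\le C\sqrt{nK}\|g\|.$$

Expand $\Lambda(\mathcal T_n)^2$. By (7) and (9), pairs at distance less than $K$ have expected contribution at most
$$2K\,\mathbb E\sum_{v\text{ large}}\tilde g(\mathcal T_{n,v})^2\le CKn\|g\|^2.$$
The remaining pairs contribute $2\sum_{v\text{ large}}\Psi(\mathcal T_{n,v})$, where
$$\Psi(T)=\tilde g(T)\sum_{|w|=K}\Lambda(T_w).$$
In $\mathcal T_m$ with $m\le n$, at most one fringe subtree at depth $K$ has size exceeding $n/2$. The branching property therefore gives $\mathbb E\Psi(\mathcal T_m)\le\bar\Lambda\,\mathbb E\tilde g(\mathcal T_m)$. By (7), the expected contribution of these pairs is at most $2\bar\Lambda^2$.

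(b) Large vertices have distinct depths, so Cauchy–Schwarz gives
$$Y^2\le(1+\log n)\sum_{v\text{ large}}(|v|+1)\,g(\mathcal T_{n,v})^2.$$
The factor $|v|+1$ counts the ancestors of $v$, including $v$ itself. Applying (7) twice, the last sum has expectation
$$\sum_{m>n/2}\sum_lN_{n,l}N_{l,m}\,\mathbb Eg(\mathcal T_m)^2\le\sum_{n/2<m\le n}\frac{\pi_m}{\pi_n}\mathbb Eg(\mathcal T_m)^2\sum_{j=0}^{n-m}u_ju_{n-m-j}.$$
The innermost sum is bounded, by (4). The expectation is thus at most $C\|g\|^2/\pi_n\le Cn^{3/2}\|g\|^2$. ∎

### Conclusion of the proof

Since $(\delta_k)$ is nonincreasing, (3) implies
$$\sum_j\delta_{2^j}<\infty,\qquad\delta_k\log k\le C\sum_{\sqrt k\le j\le k}\frac{\delta_j}j\longrightarrow0.\tag{10}$$
Let $K$ and $L$ denote powers of 2. The function $f_{2L}-f_L$ is centred and $2L$-local, and its norm is at most $\delta_L/\sqrt L$.

Fix $K$. At small vertices use the identity
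$$f-f_K=\sum_{L\ge K}(f_{2L}-f_L).$$
This sum is finite on every tree of positive probability, because $f_L(T)=f(T)$ once $L$ exceeds the height of $T$. At large vertices use
$$f-f_K=\sum_{K\le L<K_n}(f_{2L}-f_L)+(f-f_{K_n}).$$
Lemmas 7 and 8 give
$$\big\|\mathbf 1_{\Omega_n}X_n(f-f_K)\big\|_2\le C\sum_{L\ge K}\delta_L+Cn^{1/4}\sqrt{\log n}\,\frac{\delta_{K_n}}{\sqrt{K_n}}.$$
The last term is $O(\delta_{K_n}\log n)$, which tends to zero by (10).

Given $\varepsilon>0$, choose $K$ so that the first term is at most $\varepsilon/2$. By truncating and recentring $f_K$, we can find a bounded $K$-local $g$ with the same mean and with $\|f_K-g\|$ as small as we wish. By Lemmas 7 and 8(a), we may arrange that $\|\mathbf 1_{\Omega_n}X_n(f_K-g)\|_2\le\varepsilon/2$ for all large $n$. Since $g$ is bounded, $\|\mathbf 1_{\Omega_n^c}X_n(g)\|_2\to0$. Hence
$$\limsup_n\|\mathbf 1_{\Omega_n}X_n(f)-X_n(g)\|_2\le\varepsilon.$$
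By (J2) and Lemma 5, the sequence $\mathbf 1_{\Omega_n}X_n(f)$ has property (G).

It remains to remove the indicator. Cauchy–Schwarz and (7) give
$$\mathbb EF(\mathcal T_n)^2\le n\|f\|^2/\pi_n=O(n^{5/2}).$$
Therefore $\mathbb E|X_n(f)|\mathbf 1_{\Omega_n^c}\to0$, which proves convergence in distribution and of the mean. If $f$ is polynomially bounded, then also $\mathbb EX_n(f)^2\mathbf 1_{\Omega_n^c}\to0$, and (G) follows. ∎

## 4. Proof of Theorem 2

### Part (a)

**Construction.** Replace $\delta_k$ by $\min(\delta_k,1/\log(k+2))$. The series still diverges. Otherwise (10) would show that this minimum is $o(1/\log k)$, and hence eventually equal to the original $\delta_k$. Put
$$w_k=\frac{\delta_{k+3}}{3(k+3)}\quad(k\ge0),\qquad A_n=\sum_{k\le n}w_k.$$
Then $0<w_k<1$, and
$$A_n\to\infty,\qquad\sum_{1\le k\le n^{1/4}}w_k=A_n-O(1),\qquad\sum_k(k+1)w_k^2<\infty.\tag{11}$$

Choose $d\ge2$ with $\mathbb P(\xi=d)>0$. Let $t_+$ be the tree whose root has $d$ children, where the first child has $d$ leaf children and the others are leaves. Let $t_-$ be its mirror image. Define
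$$\psi_k(T)=\sum_{|v|=k}\big(\mathbf 1\{T_v=t_+\}-\mathbf 1\{T_v=t_-\}\big),\qquad f=\sin\Big(\sum_kw_k\psi_k\Big).$$

The function $\psi_j$ is $(j+3)$-local, has norm at most 1, and has mean zero given $\mathcal T^{(j)}$. So $\psi_i$ and $\psi_j$ are orthogonal when $|i-j|\ge3$. Since the sine is 1-Lipschitz,
$$e_k(f)^2\le\Big\|\sum_{j\ge k-2}w_j\psi_j\Big\|^2\le5\sum_{j\ge k-2}w_j^2\le\frac{\delta_k^2}k.$$

**Upper bound.** Write $F=F(\mathcal T_n)$ and use the switching of Section 2. Given the skeleton, $F$ is an odd function of the signs, and changing one sign changes it by at most $2A_n$. Hence $F$ is symmetric, and the Efron–Stein inequality gives
$$\|F\|_2\le\sqrt nA_n.\tag{12}$$

**Lower bound.** Put $Y=\sum_v\epsilon_v$, so that $\|Y\|_4\le C\sqrt n$. For numbers $x_v\in[0,1]$ and independent uniform signs,
$$\mathbb E\Big[\epsilon_v\sin\sum_zx_z\epsilon_z\Big]=\sin x_v\prod_{z\ne v}\cos x_z\ge\tfrac12x_v\exp\Big(-\sum_zx_z^2\Big).$$
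Let $Z_k^*$ count the marked vertices at depth $k$, and put $Q=\sum_jw_j^2Z_j$. Applying this inequality to every toll in $F$ gives
$$\mathbb E[FY]\ge\tfrac12\,\mathbb E\sum_vg(\mathcal T_{n,v}),\qquad\text{where }g=e^{-Q}\sum_kw_kZ_k^*.$$
The local limit theorem gives $N_{n,m}\ge cn\pi_m$ for $m\le n/2$ and large $n$. By (7),
$$\mathbb E[FY]\ge cn\sum_kw_k\,\mathbb E\big[e^{-Q(\mathcal T)}Z_k^*(\mathcal T);\,|\mathcal T|\le n/2\big].\tag{13}$$

In $\mathcal T$ we have $\mathbb EZ_k^*=2\mathbb P(\mathcal T=t_+)=:q>0$. By (11), $\mathbb E[Z_kQ]\le C$. By (5), $\mathbb E[Z_k;|\mathcal T|>n/2]\le Ck/\sqrt n$ for $k\ge1$. So for every $R>0$, the $k$th expectation in (13) is at least
$$e^{-R}\big(q-C/R-Ck/\sqrt n\big).$$
Fix a large $R$ and sum over $1\le k\le n^{1/4}$. By (11), $\mathbb E[FY]\ge cnA_n$. Hölder's inequality then gives $\|F\|_{4/3}\ge c\sqrt nA_n$.

On the other hand, (12) and Hölder's inequality show that, for every $\eta>0$,
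$$\mathbb E\Big|\frac F{\sqrt nA_n}\Big|^{4/3}\le\eta^{4/3}+\mathbb P\big(|F|>\eta\sqrt nA_n\big)^{1/3}.$$
For small $\eta$, the last probability is therefore bounded away from zero. By symmetry, so are both $\mathbb P(F>\eta\sqrt nA_n)$ and $\mathbb P(F<-\eta\sqrt nA_n)$. Since $A_n\to\infty$, no centring gives tightness at scale $\sqrt n$. ∎

### Part (b)

Sufficiency follows from Theorem 1. For necessity, put $\nu_d=\mathbb P(\xi=d)$, and let $V_d$ count the vertices of outdegree $d$ in $\mathcal T_n$. Then $F(\mathcal T_n)=\sum_d\phi(d)V_d$. By the cycle lemma,
$$\mathbb P(V=x)\propto\prod_d\frac{\nu_d^{x_d}}{x_d!}\qquad\text{on the set }\Big\{\sum_dx_d=n,\ \sum_ddx_d=n-1\Big\}.$$

Fix a nonzero integer vector $z$, supported on a finite subset of the support of $\xi$, with $\sum z_d=\sum dz_d=0$. Put $I=\sum z_d^2/\nu_d$ and $t=\lfloor\sqrt{n/I}\rfloor$. If $|x_d-n\nu_d|\le n^{3/5}$ on the support of $z$, then Stirling's formula gives
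$$\log\frac{\mathbb P(V=x+tz)}{\mathbb P(V=x)}=-\frac tn\sum_d\frac{z_dx_d}{\nu_d}-\frac12+o(1).$$

Applying (8) to the two halves of the sequence shows that
$$\mathbb E\Big(\sum_d\chi(d)V_d\Big)^2\le Cn\,\mathbb E\chi(\xi)^2\qquad\text{whenever }\mathbb E\chi(\xi)=0.$$
Use this for centred indicators and for $\chi(d)=z_d/\nu_d$. By Chebyshev's inequality there is $c_0\in(0,1)$, **independent of $z$**, with the following property. For all large $n$, the set of $x$ satisfying
$$\mathbb P(V=x+tz)\ge c_0\,\mathbb P(V=x)\tag{14}$$
has probability at least $3/4$.

Now suppose $\mathbb E\phi(\xi)^2=\infty$. For vectors $z$ as above supported on a finite set $D$, orthogonal projection and rational approximation give
$$\sup_z\frac{|\sum_dz_d\phi(d)|}{\sqrt I}=\min_{a,b}\big\|(\phi(\xi)-a-b\xi)\mathbf 1\{\xi\in D\}\big\|_2.$$
This tends to infinity as $D$ increases to the support of $\xi$. Otherwise the minimisers would stay bounded, and Fatou's lemma would give $\phi(\xi)\in L^2$.

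Assume tightness, and choose $R$ such that
$$\mathbb P\big(|F(\mathcal T_n)-c_n|>R\sqrt n\big)\le c_0/4\quad\text{for all }n.$$
Choose $z$ with $|\sum z_d\phi(d)|\ge3R\sqrt I$. For large $n$, the vectors $x$ satisfying both (14) and $|\sum\phi(d)x_d-c_n|\le R\sqrt n$ have total probability at least $1/2$. Their translates by $tz$ have total probability at least $c_0/2$, and all of them lie outside this window. This is a contradiction. ∎

## 5. Proof of Theorem 3

Subtracting a constant from $f$, assume $\lambda=0$. For an integer $J$, put
$$r(T)=\big(f(T)-\mathbb Ef(\mathcal T_{|T|})\big)\mathbf 1\{|T|>J\},\qquad R(T)=\sum_vr(T_v).$$
The toll $f-r$ satisfies (J1). Also $\mathbb Er(\mathcal T_m)=0$ for all $m$, so $\mathbb Er(\mathcal T)=0$ and, by (7), $\mathbb ER(\mathcal T_m)=0$. Define
$$\Gamma_n=\max_{l\le n}l^{-1/2}\|R(\mathcal T_l)\|_2<\infty.$$
By Lemma 5, it suffices to show that $\sup_n\Gamma_n\to0$ as $J\to\infty$. The constants below do not depend on $J$.

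By the branching property, products of values of $r$ at incomparable vertices have mean zero. Expanding the square and using (7) gives
$$\mathbb ER(\mathcal T_l)^2\le2\sum_{J<m\le l}N_{l,m}\,\big|\mathbb E[r(\mathcal T_m)R(\mathcal T_m)]\big|.\tag{15}$$
For $J<m\le n$ and $M=M_m$, write
$$R(\mathcal T_m)=\sum_{k<M}\sum_{|v|=k}r(\mathcal T_{m,v})+U,\qquad U=\sum_{|v|=M}R(\mathcal T_{m,v}).$$

By the branching property and (6), the sum at depth $k$ has second moment at most $C(k+1)$. The first term therefore has $L^2$ norm at most $CM^{3/2}$.

Given $\mathcal T_m^{(M)}$ and the subtree sizes at depth $M$, the variable $U$ has mean zero and second moment at most $\Gamma_n^2m$. The same is then true given only $\mathcal T_m^{(M)}$. Conditional Cauchy–Schwarz gives
$$|\mathbb E[r(\mathcal T_m)U]|\le\Gamma_n\sqrt m\;\mathbb E\sqrt{\operatorname{Var}\big(f(\mathcal T_m)\mid\mathcal T_m^{(M)}\big)}.$$
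Together these bounds show that $|\mathbb E[r(\mathcal T_m)R(\mathcal T_m)]|\le C(1+\Gamma_n)\sqrt m\,b_m$.

Insert this in (15), use $N_{l,m}\le C(l/m)^{3/2}(l-m+1)^{-1/2}$, and split the sum at $m=l/2$. We obtain
$$\Gamma_n^2\le C(1+\Gamma_n)\Big(\sup_{m>J}b_m+\sum_{m>J}\frac{b_m}m\Big).$$
The last factor tends to zero as $J\to\infty$, and hence so does $\sup_n\Gamma_n$. This proves (G).

Finally, assume (1). Then $\sup_n\mathbb E(\deg\mathcal T_n)^{2\alpha}<\infty$ by [RSW, Section 3], so $\sup_n\mathbb Ef(\mathcal T_n)^2<\infty$. With $M=M_n$,
$$\operatorname{Var}\big(f(\mathcal T_n)\mid\mathcal T_n^{(M)}\big)\le C(1+\deg\mathcal T_n)^\alpha\;\mathbb E\big(|f(\mathcal T_n)-f(\mathcal T_n^{(M)})|\;\big|\;\mathcal T_n^{(M)}\big).$$
By Cauchy–Schwarz, the middle term of $b_n$ is $O(\sqrt{p_{M_n}})$. The first lemma of [RSW, Section 4], whose proof uses only (1), provides a constant $\lambda$ such that
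$$\mathbb Ef(\mathcal T_n)=\lambda+O\big(p_{M_n}+n^{-1/2}M_n^2\big).$$
Hence $b_n=O(\sqrt{p_{M_n}}+n^{-1/2}M_n^2)$. ∎

## 6. Proof of Theorem 4

Choose $B_n$ with $n\mathbb P(\xi>B_n)\to1$. This sequence is regularly varying of index $1/\kappa$. The variables $S_n/B_n$ converge to a stable law whose density is bounded, continuous and positive at zero. Gnedenko's local limit theorem [IL, Chapter 4] gives
$$\sup_x\mathbb P(S_m=x)\le C/B_m,\qquad\pi_n\asymp1/(nB_n).$$
Formulas (7) and (8) remain valid, and the density (8) is still bounded for $\ell\le3n/4$.

**Step 1: finitely supported tolls.** This is the case of fringe counts considered in [BHJ]. We include a proof of the form we need.

Suppose $f(T)=0$ for $|T|>J$. Then $Y_i=f(\tau_i)-\mathbb Ef(\mathcal T)$ is a bounded function of $\xi_i,\dots,\xi_{i+J-1}$. Fix $t\in(3/4,1)$ and put $\ell=\lfloor tn\rfloor$. Without conditioning, the central limit theorem for stationary finitely dependent sequences gives
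$$U_n:=n^{-1/2}\sum_{i\le\ell-J}Y_i\xrightarrow d\mathcal N(0,t\gamma^2),$$
with $\gamma$ independent of $t$.

We claim that $U_n$ and $S_\ell/B_n$ are asymptotically independent. Put $x_n=B_n/\log n$. Replace each $\xi_i>x_n$ by an independent sample of $\xi$ conditioned on $\xi\le x_n$. The new sequence is independent of $(\xi_i\mathbf 1\{\xi_i>x_n\})_i$. The expected number of replacements among the first $n$ terms is $n^{o(1)}$, so $U_n$ changes by $o(1)$ in probability.

By Karamata's theorem, $n\mathbb E[\xi^2;\xi\le x_n]=o(B_n^2)$. So $S_\ell/B_n$ differs by $o(1)$ in probability from a function of $(\xi_i\mathbf 1\{\xi_i>x_n\})_i$. This proves the claim.

By the local limit theorem, the density (8) equals a fixed bounded continuous function of $S_\ell/B_n$, up to a uniform error $o(1)$. Therefore $U_n$ has the same limit conditionally on $S_n=-1$.

By (8) and finite dependence, the remaining terms of the cyclic sum have conditional second moment at most $C((1-t)n+1)$. Letting $t\uparrow1$ proves $X_n(f)\xrightarrow d\mathcal N(0,\gamma^2)$. Splitting the cyclic sum into four arcs and using (8) also gives $\sup_n\mathbb EX_n(f)^4<\infty$. Thus (G) holds.

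**Step 2: a tail estimate.** Choose $\beta\in(\kappa,2)$ with $\theta<1/\beta-1/2$. Then $\mathbb E|\mathcal T|^{1/\beta}<\infty$ and $u_j\le C(j+1)^{-1/\beta}$. In particular $\|f\|<\infty$.

For $q_k=\mathbb P(Z_k>0)$ we have
$$q_k-q_{k+1}=\mathbb E\big[(1-q_k)^\xi-1+\xi q_k\big]\ge\mathbb P(\xi\ge2/q_k)\ge cq_k^\beta.$$
Hence $q_k=O(k^{-1/(\beta-1)})$. Hölder's inequality yields
$$\mathbb E[f(\mathcal T)^2;Z_k>0]\le Cq_k^{1-2\theta\beta}\le Ck^{-\rho},\qquad\rho=\frac{1-2\theta\beta}{\beta-1}>1.\tag{16}$$

**Step 3: truncation.** For $n>2J$, let $r=f\mathbf 1\{J<|T|\le n/2\}$. Since $r\mathbf 1\{Z_k=0\}$ is $k$-local,
$$e_k(r)\le\|f\mathbf 1\{|T|>J,\,Z_k>0\}\|.$$
Apply Lemma 6 to $r_1-r_0$ and to each $r_{2L}-r_L$, where $L$ is a power of 2. Using (8) on four arcs gives
$$\|X_n(r)\|_2\le C\|f\mathbf 1\{|T|>J\}\|+C\sum_{L=1,2,4,\dots}\sqrt L\,\|f\mathbf 1\{|T|>J,\,Z_L>0\}\|.$$
The right side does not depend on $n$. It tends to zero as $J\to\infty$, by (16) and dominated convergence.

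Let $H_n$ be the number of large vertices. Applying (7) twice,
$$\mathbb EH_n^2\le2\sum_{n/2<m\le l\le n}N_{n,l}N_{l,m}\le C\Big(\sum_{j\le n}u_j\Big)^2\le Cn^{2-2/\beta}.$$
Also $n\mathbb E[|f(\mathcal T)|;|\mathcal T|>n/2]\le Cn^{1+\theta-1/\beta}$. Consequently
$$\big\|X_n\big(f\mathbf 1\{|T|>n/2\}\big)\big\|_2\le Cn^{1/2+\theta-1/\beta}\to0.$$
Step 1, applied to $f\mathbf 1\{|T|\le J\}$, and Lemma 5 complete the proof. ∎

## 7. Applications

We return to finite offspring variance.

### Subtree counts, matchings and dominating sets

**Corollary 9.** *Property (G) holds for the following functionals.*

*(a) The number of copies, as a general subtree, of a fixed tree $t$ of maximum outdegree $\Delta$, provided $\mathbb E\xi^{2\Delta}<\infty$.*

*(b) The logarithm of the number of matchings and the logarithm of the number of dominating sets, with no further moment assumption.*

Part (a) closes the gap between the moment conditions in [RR]. Theorem 2(b) shows that its condition is necessary when $t$ is a star. Part (b) removes the assumption $\mathbb E\xi^3<\infty$ made in [RSW].

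*Proof.* (a) The toll $n_t(T)$ counts copies rooted at the root of $T$. It is local and at most $|T|^{|t|}$. If $t$ has branches $t_1,\dots,t_d$ and $T$ has branches $T_1,T_2,\dots$, then
$$n_t(T)=\sum_{i_1<\dots<i_d}\prod_jn_{t_j}(T_{i_j}).$$
Conditioning on the root degree and using Minkowski's inequality gives $\|n_t\|\le\|\binom\xi d\|_2\prod_j\|n_{t_j}\|$. By induction $\|n_t\|<\infty$, so Theorem 1 applies.

(b) For these two tolls, [RSW, Sections 6.2 and 6.3] proves the deterministic bounds
$$|f(T)|\le C(1+\deg T),\qquad|f(T)-f(T^{(k)})|\le Cq^k(Z_{k-2}+Z_{k-1}+Z_k)\quad(k\ge3),$$
with $q<1$. Hence $e_k(f)=O(q^k\sqrt k)$, and Theorem 1 applies. ∎

### Eigenvalue statistics

Let $\lambda_i(T)$ be the adjacency eigenvalues of $T$. For a locally absolutely continuous $\varphi:\mathbb R\to\mathbb R$, put
$$F_\varphi(T)=\sum_i\varphi(\lambda_i(T)),\qquad\omega(h)=\sup_{|t|\le h}\int_{\mathbb R}|\varphi'(x+t)-\varphi'(x)|\,dx.$$
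The toll $f_\varphi(T)$ is $F_\varphi(T)$ minus the sum of $F_\varphi$ over the branches of $T$.

**Corollary 10.** *If $\int_0^1\omega(h)\,dh/h<\infty$, then $X_n(f_\varphi)$ has property (G). This includes $\varphi(x)=|x|^s$ for $0<s\le1$. For the graph energy $\sum_i|\lambda_i(T)|$, we have $\gamma>0$.*

*Proof.* **A bound on the toll.** Let $\lambda_i'$ be the eigenvalues after the edges at the root are deleted, and put
$$\zeta(x)=\#\{i:\lambda_i>x\}-\#\{i:\lambda'_i>x\}.$$
The two adjacency matrices differ by a matrix of rank at most two, whose nonzero eigenvalues are $\pm\sqrt{\deg T}$. Interlacing for its two rank-one parts gives $|\zeta|\le1$ and $\int|\zeta|\le2\sqrt{\deg T}$. Moreover,
$$f_\varphi(T)=\varphi(0)+\int\varphi'(x)\zeta(x)\,dx.\tag{17}$$
The function $\varphi(x+1)-\varphi(x)$ has total variation at most $\omega(1)$, and its $L^1$ distance from $\varphi'$ is at most $\omega(1)$. Thus $\varphi'\in L^1+L^\infty$, and $f_\varphi(T)^2\le C(1+\deg T)$.

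**Local approximation.** Fix $k\ge1$, and put $D=k^{3/2}$ and $R=2\sqrt D$. A forest with all outdegrees at most $D$ has its spectrum in $[-R,R]$, because its adjacency matrix is $B+B^{\mathsf T}$ with $B$ of operator norm at most $\sqrt D$.

Jackson's theorem in $L^1$ [DL, Chapter 7] provides a polynomial $P$ of degree at most $k+1$ such that
$$P(0)=\varphi(0),\qquad\int_{-R}^R|\varphi'-P'|\le C\omega(R/k).$$
The toll for the function $x^j$ counts closed walks of length $j$ that visit the root. Hence $f_P(T)=f_P(T^{(k)})$. By (17), if all outdegrees of $T$ are at most $D$, then
$$|f_\varphi(T)-f_\varphi(T^{(k)})|\le C\omega(2k^{-1/4})\,\mathbf 1\{Z_k>0\}.$$

Let $\mathcal B$ be the event that $\mathcal T$ has an outdegree exceeding $D$. Exploring at most $D^2$ vertices gives
$$\mathbb P(\mathcal B)\le\mathbb P(|\mathcal T|>D^2)+\mathbb E(|\mathcal T|\wedge D^2)\,\mathbb P(\xi>D)\le C/D.$$
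Conditioning on the root degree gives
$$\mathbb E[\deg\mathcal T;\mathcal B]\le\mathbb E[\xi;\xi>D]+\mathbb E\xi^2\,\mathbb P(\mathcal B)\le C/D.$$
It follows that
$$\sqrt k\,e_k(f_\varphi)\le C\big(\omega(2k^{-1/4})+k^{-1/4}\big).$$
The assumption on $\omega$ now gives (3), so Theorem 1 applies. For $\varphi(x)=|x|^s$ we have $\omega(h)=O(h^s)$.

**Positive variance of the energy.** We use a switching argument, as in [RSW, Section 6.1]. Let $M(T;y)$ be the generating polynomial of the matchings of $T$ by number of edges. Let $M_0(T;y)$ be the same polynomial for $T$ with its root deleted. Coulson's formula [LSG] says that the energy of a tree equals
$$\frac2\pi\int_0^\infty x^{-2}\log M(T;x^2)\,dx.$$

Choose $d\ge2$ with $\mathbb P(\xi=d)>0$. Let $T^+$ be the tree whose branches are $T$ and $d-1$ leaves. Then
$$M(T^+)=(1+(d-1)y)M(T)+yM_0(T),\qquad M_0(T^+)=M(T).$$
Let $U$ be the star with $d$ leaves. Let $W$ be the tree whose branches are two copies of $U$ and $d-2$ leaves. Direct calculation gives
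$$M(U^{++})-M(W)=dy^3,\qquad M_0(U^{++})-M_0(W)=-dy^2.$$
The trees $t_+=U^{+++}$ and $t_-=W^+$ have the same multiset of outdegrees, and
$$M(t_+)-M(t_-)=d(d-1)y^4,\qquad M_0(t_+)-M_0(t_-)=dy^3.$$

If $t$ is a fringe subtree of $T$, then $M(T)=aM(t)+bM_0(t)$, where $a,b\ge0$ depend only on $y>0$ and the rest of $T$. Replacing $t_-$ by $t_+$ therefore multiplies $M(T;y)$ by at least
$$\min\Big(\frac{M(t_+;y)}{M(t_-;y)},\frac{M_0(t_+;y)}{M_0(t_-;y)}\Big)>1.$$
By Coulson's formula, this raises the energy by at least a constant $\eta>0$, whatever the rest of the tree is.

Given the skeleton, the energy thus has covariance at least $\eta/2$ with each sign. By Bessel's inequality, its conditional variance is at least $\eta^2/4$ times the number of marked vertices. By (7), this number has mean at least $cn$ for large $n$. Hence $\gamma>0$. ∎
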